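# Absence of Magnetostatic Modes below the Axial Field Maximum in a Cylinder of Spin-Polarized Atomic Hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehtonen *et al.* examined whether magnetostatic modes cause the side peaks below the main ESR line of dense atomic hydrogen. Their simplified models gave no such modes, but they left open whether the full demagnetizing field would produce them. We treat the finite cylinder in the high-field limit with its exact demagnetizing field and exact Maxwell boundary conditions. The absorption band does extend below the Larmor frequency, by more than half of $\omega_M=4\pi\gamma M_s$. We prove that the spectrum is purely absolutely continuous, and so contains no modes, up to $\omega_M/16$ below the highest local Larmor frequency on the axis. This holds for every aspect ratio and every axial linear gradient. In a uniform applied field the margin $\omega_M/16$ is unnecessary if the cylinder is at least as long as it is wide. For such cylinders no mode lies more than $0.94\,\omega_M$ below the main peak, whatever the gradient. The reported fit to the data calls for at least $2.5\,\omega_M$.

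## I. Introduction

The dipolar field couples precessing spins across a whole sample. Walker found the resulting magnetostatic modes for ellipsoids [1], and Joseph and Schlömann for long cylinders [2]. In other shapes the internal field is nonuniform and the mode equation has variable coefficients [3]. Sharp dipolar lines can survive a nonuniform field, as is known from polarized solid $^3$He [4] and from NMR in liquids [5]. It is therefore not obvious in which frequency ranges they can occur.

The question matters for spin-polarized atomic hydrogen. Most of the structure in its ESR spectrum comes from the identical spin rotation effect (ISRE) [6], but one series of peaks below the main line is unexplained. Lehtonen *et al.* [7] (see also [8]) compared this series with two separable models. The first omits or averages the demagnetizing field. The second uses a linear internal field and simplified boundary conditions. Numerical root searches gave modes only above the main line, so the authors judged a magnetostatic origin unlikely. They noted that a better treatment of the demagnetizing field might still give modes below it.

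Continuous spectra are familiar in related problems. Schlömann described the growth of the spin-wave wavenumber in a nonuniform field [9], and Barston found continua in inhomogeneous cold plasmas [10]. There are rigorous results for a two-dimensional plasma resonance [11] and for internal waves with attractors [12]. A continuum has also been reported in a one-way ferrite cavity [13]. To our knowledge, none of this work excludes eigenmodes in a three-dimensional magnetized body with sharp edges and an open exterior.

Here we prove such an exclusion for the cylinder, first in a uniform applied field and then with a gradient. The proof moves the axial coordinate into the complex plane. This technique is due to Aguilar, Combes and Hunziker [14], and a phase-space version has been applied to operators of order zero [15]. The positivity argument follows the multiplier and commutator methods of [16]. The new ingredients are a contour adapted to the dipolar problem and the inequalities for the demagnetizing field that make it work up to the rims.

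## II. Experimental Setting and Model

In the experiments of [7] the gas fills a tube of radius $R=0.25$ mm to a height $L$ between 0.5 and 2 mm, so $L\ge2R$. The applied field is $H_0=46$ kG. At a density of $5\times10^{17}\,\mathrm{cm^{-3}}$ one has $4\pi M_s\approx0.058$ G and $\omega_M/2\pi\approx160$ kHz.

The best description of the data in [7] places the main peak at $\gamma(H_0+12\pi M_s)$, with the calculated modes at most $\omega_M/2$ above $\gamma H_0$. This amounts to a separation of $2.5$ to $3\,\omega_M$.

We take a uniformly magnetized cylinder $\Omega=\{\rho<R,\ |z|<L/2\}$ and use Gaussian units. The internal field is

$$H_z=H_0+4\pi M_sV,\qquad V=U-N. \tag{1}$$

Here $N(\rho,z)$ is the exact local demagnetizing factor. The function $U$ describes the applied inhomogeneity and is real analytic near the closed cylinder. A linear gradient is $U=\beta z$. The values of $N$ at the centre of the cylinder and at the centre of an end face are

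$$N_0=1-\frac{L}{\sqrt{L^2+4R^2}},\qquad N_1=1-\frac{L}{2\sqrt{L^2+R^2}}. \tag{2}$$

Since $4\pi M_s/H_0\sim10^{-6}$, we keep only the secular part of the dipolar interaction, as is standard in high field [17]. Let $E=(\omega-\gamma H_0)/\omega_M$, and let $\eta\,\omega_M$ be a damping rate. The transverse magnetization $\psi$ driven by a microwave profile $f$ then obeys (Appendix A)

$$(A-\lambda)\psi=f,\qquad A=V+\tfrac12Q,\qquad \lambda=E+i\eta. \tag{3}$$

The operator $Q$ extends $\psi$ by zero, multiplies its Fourier transform by $k_\perp^2/k^2$, and restricts the result to $\Omega$. Equation (3) is the high-field Walker equation with permeability

$$\mu=1+\frac{1}{2(V-\lambda)}$$

inside the sample. It includes the exterior field and all matching conditions. Our theorems concern this model and involve no further approximation.

The operator $A$ is bounded and self-adjoint on $L^2(\Omega)$. A *mode* is an eigenfunction of $A$. The absorption is proportional to the imaginary part of

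$$F(\lambda)=\langle f,(A-\lambda)^{-1}f\rangle .$$

A mode that couples to $f$ gives a peak of height proportional to $1/\eta$.

We call a half-line $E<E_c$ **mode-free** if it has both of the following properties.

1. The spectrum of $A$ in it is purely absolutely continuous. In particular, it contains no eigenvalue.
2. For each compact interval $I$ in it, and each drive $f$ that is analytic near the closed cylinder,
$$|F(E+i\eta)|\le C\ln(2+1/\eta),\qquad E\in I,\ \eta>0. \tag{4}$$
If $f$ vanishes on the end faces, $F$ is bounded on this set.

The admissible drives include an evanescent exponential, as used in the experiments.

## III. Finite Cylinder in a Uniform Applied Field

We first locate the absorption band. The following statement is elementary. It says that the spectrum is the union of the local spin-wave bands considered in [3].

**Theorem 1.** *For any $U$, the spectrum of $A$ is the interval $[\inf V,\ \sup V+\frac12]$. For $U=\beta z$ its lower edge is $-N_1-|\beta|L/2$.*

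The proof is in Appendix A. In a uniform field the band reaches $N_1\omega_M>\omega_M/2$ below the Larmor frequency. The demagnetizing field therefore does put spectrum on the side where the unexplained peaks lie. The next theorem shows that below $-N_0$ this spectrum contains no modes.

**Theorem 2.** *If $U=0$ and $L\ge2R$, the half-line $E<-N_0$ is mode-free.*

Thus no magnetostatic mode has a frequency below $\gamma(H_0-4\pi M_sN_0)$, the local Larmor frequency at the centre of the sample. The statement covers all azimuthal orders and both parities, and it includes the lower band edge. It is proved in Appendix D. For the experimental radius, Eq. (2) gives the following values.

| $L$ (mm) | Lower band edge, $-N_1$ | No modes below $-N_0$ |
|---|---|---|
| 0.5 | $-0.553$ | $-0.293$ |
| 1 | $-0.515$ | $-0.106$ |
| 2 | $-0.504$ | $-0.030$ |

The threshold has a simple interpretation, which the proof does not use. Waves propagate where $\mu<0$, that is, where $0<E-V<\frac12$. For $-N_1<E<-N_0$ this region consists of two caps next to the end faces. Each cap ends at a surface $V=E$, where $\mu$ diverges and an incoming wave can be absorbed. At $E=-N_0$ the caps touch, and above that frequency waves can pass from one face to the other.

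## IV. Field Gradient in a Finite Cylinder

A gradient widens the band by an amount proportional to $L$. A wide enough band could contain peaks at any observed displacement, so its width alone excludes nothing. Define

$$V_*=\sup_{|z|<L/2}\ \inf_{\rho<R}V(x,y,z). \tag{5}$$

**Theorem 3.** *Let $U$ be concave in $z$ at each fixed $(x,y)$. For every $L$ and $R$, the half-line $E<V_*-\frac1{16}$ is mode-free.*

The proof is in Appendix D. The hypothesis holds for every axial linear gradient. It also holds for the saddle fields

$$U=\beta z+c\,(\rho^2/2-z^2),\qquad c\ge0,$$

which are the quadratic form of a field with a maximum at the side wall. In these cases $V$ is smallest on the axis in each cross-section, by Eq. (B3). Then $V_*$ is simply the maximum of $V$ along the axis.

**Corollary 4.** *For $U=\beta z$ with any $\beta$, every mode lies within $\frac9{16}+\frac23N_1$ of the upper band edge. If $L\ge2R$, no mode lies more than $0.94\,\omega_M$ below any absorption maximum.*

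*Proof.* Equation (B3) gives $V(\rho,z)-V(0,z)\le\frac23N_1$. The upper band edge is therefore at most $V_*+\frac23N_1+\frac12$, while every mode has $E\ge V_*-\frac1{16}$. For $L\ge2R$ we have $N_1\le1-1/\sqrt5$, so the difference is less than $0.94$. Finally, $\operatorname{Im}F$ is a positive superposition of Lorentzians centred in the band, so its maxima lie in the band. ∎

As an example, take the gradient of 3 G/cm considered in [7], with $L=1$ mm and the density quoted above. Then $|\beta|L\approx5.1$, and the band is more than $5.6\,\omega_M$ wide. Only its top $0.94\,\omega_M$ can contain modes.

We also have $V_*\ge|\beta|L/2-N_1$. Hence for $L\ge2R$ no mode lies more than $0.62\,\omega_M$ below the Larmor frequency of the highest applied field. This is the rigorous counterpart, for the real cylinder, of the unsuccessful root search below that frequency in [7].

## V. Discussion

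The comparison with experiment in [7] depended on which model was chosen for the main peak. Corollary 4 does not. Wherever the main peak lies, and for any axial linear gradient, a magnetostatic mode cannot lie $2.5\,\omega_M$ below it. In the mode-free range, Eq. (4) also excludes any line whose height grows as a power of the inverse damping.

Lehtonen *et al.* also suggested including the ISRE. With the transport equation of [6] and reflecting walls, $A$ is replaced by

$$A+\epsilon(\mu^*+i)\nabla^2,\qquad \epsilon=\frac{D_0}{(1+\mu^{*2})\,\omega_M}.$$

Here $D_0$ is the spin diffusion coefficient and $\mu^*>0$ is the spin-wave quality factor. A normalized eigenfunction with eigenvalue $E-i\Gamma$ satisfies

$$\Gamma=\epsilon\|\nabla\psi\|^2,\qquad E=\langle\psi,A\psi\rangle-\mu^*\Gamma. \tag{6}$$

It follows that a line below the dipolar band has $\Gamma\ge(\inf V-E)/\mu^*$.

For lines in a compact mode-free interval, $\Gamma/\epsilon\to\infty$ uniformly as $\epsilon\to0$. Otherwise Eq. (6) would give a sequence of eigenfunctions bounded in $H^1(\Omega)$. By Rellich's theorem a subsequence would converge in $L^2$. Passing to the limit in the weak form of the equation would give a mode of $A$ in that interval, a contradiction. Lines in this range thus owe their existence to spin transport. They are not magnetostatic modes with a small correction.

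The results have limits.

- They do not decide the spectral type between the stated thresholds and the upper band edge.
- They do not exclude absorption maxima of finite width, and the constant in Eq. (4) is not evaluated.
- They assume uniform density and flat end faces.
- The field of the epoxy ring described in [6] need not be concave along the whole column. For such a profile one would have to check the criterion of Appendix C directly.
- The experimental comparison uses the fit reported in [7], not a new analysis of the spectra.

## Appendix A: The Dipolar Operator and Its Band

Let $m_\pm=m_x\pm im_y$, and define $h_+$ and $k_+$ in the same way. Linearizing $\dot{\mathbf M}=\gamma\,\mathbf M\times\mathbf H$ gives

$$i\dot m_+=\gamma(H_zm_+-M_sh_+).$$

The magnetostatic field is $\mathbf h=-4\pi\mathbf k(\mathbf k\cdot\mathbf m)/k^2$ in Fourier space, so

$$h_+=-2\pi\,\frac{k_\perp^2m_++k_+^2m_-}{k^2}.$$

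The secular approximation drops the counter-rotating term $m_-$ and the transverse static field. Both affect the frequency only at higher order in $1/H_0$. Setting $m_+=\psi e^{-i\omega t}$, and adding damping and a drive $4\pi fe^{-i\omega t}$, gives Eq. (3).

We also need a variational form of $Q$. Let $D=\partial_x+i\partial_y$, and let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^3)$ in the norm $\|\nabla\varphi\|$. On each horizontal plane, $\int|D\varphi|^2=\int|\nabla_\perp\varphi|^2$. By Fourier transformation, $Q\psi=D\varphi|_\Omega$, where $\varphi\in\dot H^1$ solves

$$\int_{\mathbb R^3}\left(\varphi_z\bar v_z+D\varphi\,\overline{Dv}\right)=\int_\Omega\psi\,\overline{Dv}\qquad\text{for all }v\in\dot H^1. \tag{A1}$$

Up to a constant factor, $\varphi$ is the magnetic potential. For $f=0$, eliminating $\psi=-D\varphi/[2(V-\lambda)]$ gives the weak form of Walker's equation on all of space.

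**Proof of Theorem 1.** Since $0\le k_\perp^2/k^2\le1$, we have $0\le Q\le1$. The spectrum therefore lies in the stated interval.

Conversely, let $\chi$ be normalized and supported in a small ball about $\mathbf r_0\in\Omega$, and put $\psi_j=\chi e^{ij\mathbf k\cdot\mathbf r}$. Plancherel's theorem and dominated convergence give $\|(Q-k_\perp^2/k^2)\psi_j\|\to0$ as $j\to\infty$. Shrinking the ball shows that $V(\mathbf r_0)+k_\perp^2/(2k^2)$ belongs to the spectrum. Since $V$ is continuous and $\Omega$ is connected, these values are dense in the interval. The lower edge for $U=\beta z$ follows from Eq. (B3). ∎

## Appendix B: Inequalities for the Demagnetizing Field

From here on we choose the unit of length so that $L=2$.

### 1. An angular average

The field of the surface charges [18] shows that $4\pi N$ is the total solid angle subtended by the two end faces. Let $\ell(\theta)$ be the horizontal distance from the observation point to the side wall in direction $\theta$. Write $u=\ell^2$, and denote the average over $\theta$ by $\langle\cdot\rangle$. Integrating in polar coordinates about the observation point gives

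$$N=\langle n(u,z)\rangle,\qquad n=g(1-z,u)+g(1+z,u),\qquad g(s,u)=\frac12\left(1-\frac{s}{\sqrt{s^2+u}}\right). \tag{B1}$$

The area of the cross-section gives $\langle u\rangle=R^2$. On the axis $u=R^2$, which yields Eq. (2). The derivatives of $g$ satisfy

$$g_s=-\frac{u}{2(s^2+u)^{3/2}},\qquad g_{ss}=\frac{3us}{2(s^2+u)^{5/2}},\qquad |g_s|\le\frac1{2s},\qquad 0<sg_{ss}\le3|g_s|. \tag{B2}$$

Hence $N$ is even and convex in $z$.

The function $n$ is positive, increasing and concave in $u$. Jensen's inequality gives $N(\rho,z)\le N(0,z)$. Also $\ell\ge R$ for every direction within $60^\circ$ of the inward radial direction, and these make up one third of all directions. Therefore

$$\tfrac13N(0,z)\le N(\rho,z)\le N(0,z)\le N_1. \tag{B3}$$

### 2. Complex arguments

Let $a$ be real with $|a|\le1-|z|$, and let $t$ be complex with $|t|\le\frac14$. Replacing $z$ by $z+ta$ multiplies each distance $s=1\pm z$ by a factor $1+\varepsilon$ with $|\varepsilon|\le\frac14$. Then

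$$\operatorname{Re}\left[s^2(1+\varepsilon)^2+u\right]\ge\tfrac7{16}(s^2+u).$$

So $N(\rho,z+ta)$ is holomorphic in $t$ and uniformly bounded. Moreover $|g_{ss}|$ increases by at most the factor $\frac54(\frac{16}7)^{5/2}<10$. Taylor's formula gives

$$|N(\rho,z+ta)-N-taN_z|\le5|t|^2a^2N_{zz}\le15|t|^2|a|\,(1+|N_z|). \tag{B4}$$

The last step uses $|a|g_{ss}\le3|g_s|$ for each face, together with

$$|g_s(1-z,u)|+|g_s(1+z,u)|=|n_z|+2|g_s(1+|z|,u)|\le|n_z|+1.$$

Here $n_z$ has the sign of $z$ for every $u$, so $\langle|n_z|\rangle=|N_z|$. Estimate (B4) holds up to the rims, where $N_z$ is unbounded.

### 3. The central part of the cylinder

**Lemma B.** *If $R\le1$ and $|z|\le1/e$, then $N-\frac12zN_z\le N_0$.*

*Proof.* By symmetry take $z\ge0$. Then $z\le\frac38$ and $y=z^2\le\frac17$. Put $W(u,z)=n-\frac12zn_z=n-yn_y$. We must show that $\langle W\rangle\le n(R^2,0)$.

*Step 1: $W(u,z)\le n(u,0)$ for $0<u\le1$.* It suffices to show that $n$ is convex in $y$ on $[0,\frac17]$. Define $p\ge u$ by $y=(1+p)(1-u/p)$, so that $dy/dp=1+u/p^2>0$. With $\xi=\sqrt{1+p}$ one has $\sqrt{(1\pm z)^2+u}=\xi\pm z/\xi$. It follows that

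$$n=1-\frac{u\xi}{p^2+u},\qquad n_y=\frac{up^2(3p^2+4p-u)}{2\xi(p^2+u)^3}.$$

Set $v=u/p=1-y/(1+p)$, which lies in $[\frac67,1]$. At fixed $u$,

$$p\,\partial_p\ln n_y=2+\frac{6p+4}{3p+4-v}-\frac{p}{2(1+p)}-\frac{6p}{p+v}.$$

The right side increases with $v$. Inserting $v=\frac67$ bounds it below by

$$-\frac52+\frac{36}{7p+6}-\frac{16}{21p+22}+\frac1{2(1+p)}\ \ge\ -\frac52+\frac{36}{7p+6}-\frac{11}{42(1+p)}\ \ge\ -\frac52+\frac{205}{6(7p+6)}.$$

This is positive for $p<\frac{23}{21}$. The identity $p=u+yp/(1+p)$ gives first $p\le\frac87$, and then $p\le1+\frac17\cdot\frac8{15}=\frac{113}{105}<\frac{23}{21}$. Thus $n_y$ increases with $y$.

*Step 2: as a function of $u\ge0$, $W$ lies below its tangent at any $u_0\ge\frac14$.* Write $W=W_++W_-$. With $s=1\pm z$,

$$W_\pm=g(s,u)\pm\frac{zu}{4(s^2+u)^{3/2}},\qquad \partial_u^2W_\pm=-\frac38\,\frac{s^2(s\pm2z)+u(s\mp z/2)}{(s^2+u)^{7/2}}.$$

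The function $W_+$ is concave. For $W_-$ the numerator increases with $u$, and at $u=\frac14$ it is at least $-\frac18+\frac{13}{64}>0$. So $W_-$ is concave except possibly on an initial interval contained in $[0,\frac14)$, where it is convex. Since $W_-$ vanishes at $u=0$, it is enough to show that its tangent at $u_0$ is nonnegative there.

With $s=1-z$ and $c=s/\sqrt{s^2+u_0}$, the value of that tangent at $u=0$ is

$$W_--u_0\,\partial_uW_-=\frac{(1-c)^2}{4}\left[2+c-\frac{3z}{2\sqrt{s^2+u_0}}(1+c)^2\right].$$

Now $z/\sqrt{s^2+u_0}\le3/\sqrt{41}<\frac12$. The bracket is therefore at least

$$2+c-\tfrac34(1+c)^2=\tfrac14(1-c)(5+3c)\ge0.$$

*Step 3: averaging.* If $R\le\frac12$, every $u$ is at most $4R^2\le1$. Step 1 and Jensen's inequality give $\langle W\rangle\le\langle n(u,0)\rangle\le n(R^2,0)$.

If $\frac12\le R\le1$, apply Step 2 with $u_0=R^2=\langle u\rangle$, and then Step 1. This gives $\langle W\rangle\le W(R^2,z)\le n(R^2,0)$. ∎

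## Appendix C: Complex Deformation of the Axial Coordinate

Let $a(z)$ be a real Lipschitz function with $a=0$ for $|z|\ge1$ and $|a'|\le1$. In particular, $|a|\le1-|z|$ in $\Omega$. Define

$$b=1-a',\qquad d=E-V,\qquad K=aV_z+b\,(2d^2-d). \tag{C1}$$

**Lemma C.** *Let $I$ be a compact interval. Suppose there are $c_1,c_2>0$ such that, for all $E\in I$ and almost everywhere in $\Omega$,*

$$b\le c_1(1-|z|),\qquad K\ge c_2(1-|z|). \tag{C2}$$

*Then the bounds in property 2 of Sec. II hold on $I$, and the spectrum of $A$ in the interior of $I$ is purely absolutely continuous.*

Below, $C$ denotes constants independent of $E\in I$ and of $\eta$.

### 1. The deformed problem

For complex $t$ put $\zeta=z+ta(z)$ and $J=1+ta'$. Define $V_t=V(x,y,\zeta)$ and $f_t=f(x,y,\zeta)$. By Appendix B and the analyticity of $U$ and $f$, these are bounded and holomorphic in $t$ for $|t|\le t_0$, with some $t_0\le\frac14$.

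For $\sigma\in L^2(\Omega)$, let $\varphi\in\dot H^1$ solve

$$\int_{\mathbb R^3}\left(J^{-1}\varphi_z\bar v_z+J\,D\varphi\,\overline{Dv}\right)=\int_\Omega\sigma\,\overline{Dv}\qquad\text{for all }v\in\dot H^1. \tag{C3}$$

The coefficient $J$ depends only on $z$, and the real parts of $J$ and $J^{-1}$ are at least $\frac34$. By the Lax–Milgram theorem, $\varphi$ exists, is unique, and depends holomorphically on $t$. Thus

$$T_t(\lambda)\sigma=J^{-1}(V_t-\lambda)\sigma+\tfrac12D\varphi|_\Omega \tag{C4}$$

defines a holomorphic family of bounded operators. A Neumann series shows that $T_t(\lambda)$ is invertible for all $|t|\le t_0$ once $\eta\ge\Lambda$, for some constant $\Lambda$.

For real $t$, the map $z\mapsto\zeta$ is a bi-Lipschitz change of variables that preserves $\Omega$. The substitution $\sigma=J\,\psi(x,y,\zeta)$ turns Eq. (A1) into Eq. (C3), and Eq. (3) into $T_t\sigma=f_t$. Hence

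$$F(\lambda)=\langle f_{\bar t},\,T_t(\lambda)^{-1}f_t\rangle, \tag{C5}$$

where the inner product is antilinear in its first argument. For $\eta\ge\Lambda$ the right side is holomorphic in $t$. Equation (C5) therefore holds for complex $t$ as well.

### 2. A positive form

Take $t=-i\tau$ with $\tau>0$ small, and let $E\in I$ and $0<\eta\le\Lambda$. Put $\mathcal E=V_t-V-taV_z$. Then $V_t-\lambda=-X-iY$, where

$$X=d-\operatorname{Re}\mathcal E,\qquad Y=\eta+\tau aV_z-\operatorname{Im}\mathcal E.$$

Let $\sigma$ be arbitrary and put $G=T_t(\lambda)\sigma$. Choosing $v=\varphi$ in Eq. (C3) and conjugating gives

$$\int_\Omega\bar\sigma\,D\varphi=\int_{\mathbb R^3}\left(\bar J^{-1}|\varphi_z|^2+\bar J|D\varphi|^2\right).$$

Multiplying $\langle\sigma,G\rangle$ by $1-i\tau$ and taking the imaginary part, we obtain the identity

$$-\operatorname{Im}\left[(1-i\tau)\langle\sigma,G\rangle\right]=\int_\Omega\left[(1+\tau^2a')Y-\tau bX\right]\frac{|\sigma|^2}{|J|^2}+\frac\tau2\int_{\mathbb R^3}\left[\frac{1+a'}{|J|^2}|\varphi_z|^2+b|D\varphi|^2\right]. \tag{C6}$$

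Both terms in the last integral are nonnegative, because $|a'|\le1$. We keep only the contribution of $b|D\varphi|^2$ from $\Omega$. There Eq. (C4) gives

$$\tfrac12|D\varphi|^2=2\left|G-J^{-1}(V_t-\lambda)\sigma\right|^2\ge2X^2\frac{|\sigma|^2}{|J|^2}-C|G||\sigma|.$$

Consequently

$$\int_\Omega\mathcal M\,\frac{|\sigma|^2}{|J|^2}\le C\int_\Omega|G||\sigma|,\qquad \mathcal M=(1+\tau^2a')Y+\tau b(2X^2-X). \tag{C7}$$

Estimate (B4) and the analyticity of $U$ give $|\mathcal E|\le C\tau^2|a|(1+|V_z|)$. Since $X$ and $d$ are bounded,

$$\left|\mathcal M-(1+\tau^2a')\eta-\tau K\right|\le C\tau^2|a|(1+|V_z|).$$

By Eq. (C2), both $|a|$ and $b$ are at most $CK$. Equation (C1) then gives $|aV_z|\le CK$. The error above is therefore at most $C\tau^2K$, with $C$ independent of $\tau$.

Fix $\tau$ so small that $\mathcal M\ge\frac12(\eta+\tau K)$, and put $P=\eta+1-|z|$. Equation (C7) and the Cauchy–Schwarz inequality yield

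$$\|P^{1/2}\sigma\|\le C\,\|P^{-1/2}T_t(\lambda)\sigma\|. \tag{C8}$$

### 3. Approach to the real axis

Estimate (C8) implies $\|\sigma\|\le(C/\eta)\|T_t(\lambda)\sigma\|$. For fixed $E$, consider the set of $\eta\in(0,\Lambda]$ at which $T_t$ is invertible. It contains $\Lambda$ and is open. It is also closed in $(0,\Lambda]$, because the inverses are locally uniformly bounded. So $T_t$ is invertible for every $\eta>0$, and Eq. (C5) extends to all $\eta>0$ by analyticity in $\lambda$.

Combining Eqs. (C5) and (C8) gives

$$|F(E+i\eta)|\le C\,\|P^{-1/2}f_{\bar t}\|\,\|P^{-1/2}f_t\|.$$

Since $\int_\Omega P^{-1}\le C\ln(2+1/\eta)$, this proves Eq. (4) for $\eta\le\Lambda$. For larger $\eta$, use $|F|\le\|f\|^2/\eta$.

If $f$ vanishes on the end faces, then $|f_t|$ and $|f_{\bar t}|$ are at most $C(1-|z|)$, so $F$ is bounded. By Stone's formula, the spectral measure of such an $f$ has a bounded density in the interior of $I$. These drives include $1-z^2$ times any polynomial, so they are dense in $L^2(\Omega)$. The spectrum in the interior of $I$ is therefore purely absolutely continuous. ∎

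## Appendix D: Choice of the Contour

Fix $z_0\in(-1,1)$ and put $w=z-z_0$. Let $w_0=1-z_0$ for $w>0$, and $w_0=1+z_0$ for $w<0$. For $|z|<1$ define

$$a=-w\nu,\qquad \nu=\min\{1,\ \ln(w_0/|w|)\}. \tag{D1}$$

This function is Lipschitz and vanishes at both faces. There are two regions:

- In the inner region $|w|<w_0/e$, we have $\nu=1$, $a'=-1$ and $b=2$.
- In the outer region $|w|>w_0/e$, we have $a'=1-\nu\in[0,1]$ and $b=\nu$.

In the outer region,

$$\frac{w_0-|w|}{w_0}\le\nu\le\frac{e\,(w_0-|w|)}{w_0},$$

and $w_0-|w|$ is the distance to the face on that side. Thus $\nu\ge\frac12(1-|z|)$ there, and the first condition in Eq. (C2) holds throughout $\Omega$.

Suppose that $U$ is concave in $z$. Then so is $V=U-N$. For a compact interval $I$, put

$$\delta=\inf_{\rho<R}V(x,y,z_0)-\max I.$$

A concave function lies below its tangents, so for $E\in I$

$$-wV_z\ge V(x,y,z_0)-V(x,y,z)\ge\delta+d.$$

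Substituting into Eq. (C1) gives

$$K\ge\nu(\delta+2d^2)\ge\nu\delta\qquad\text{in the outer region}, \tag{D2}$$

$$K\ge\delta+4d^2-d\ge\delta-\tfrac1{16}\qquad\text{in the inner region}. \tag{D3}$$

**Proof of Theorem 3.** Let $I$ be any compact interval below $V_*-\frac1{16}$. By Eq. (5) we can choose $z_0$ so that $\delta>\frac1{16}$. Equations (D2) and (D3) then give the second condition in Eq. (C2), and Lemma C applies. Every point of the half-line is interior to such an interval. ∎

**Proof of Theorem 2.** Take $U=0$ and $z_0=0$, and let $I$ be a compact interval below $-N_0$. By Eq. (B3), $\delta=-N_0-\max I>0$. Equation (D2) covers the outer region.

The inner region is $|z|<1/e$. There $aV_z=zN_z$ and $d=E+N$. The condition $L\ge2R$ means $R\le1$, so Lemma B gives

$$K=zN_z+4d^2-2(E+N)\ge-2(N_0+E)\ge2\delta.$$

Thus Eq. (C2) holds, and Lemma C applies as before. ∎
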